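\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Orders of Mixing for Free Groups of Toral Automorphisms]
{Orders of Mixing for Free Groups of Toral Automorphisms}
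\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r\ge 2$ we construct a free group of toral automorphisms whose action is $r$-mixing, at an exponential rate, but not $(r+1)$-mixing. We also show that, for even $d$, a generic subgroup of $\SL_d(\Z)$ is 3-mixing once $d\ge4$, and $r$-mixing once $d$ is large in terms of $r$. The proofs rest on theorems about unit equations in Schottky groups.
\end{abstract}

\maketitle

\section{Introduction}

Let a countably infinite group $\Gamma$ act on a probability space $(X,\mu)$, preserving the measure. The action is \emph{$r$-mixing} if
$$
\int_X \prod_{i=1}^r f_i(\gamma_i x)\,d\mu(x)\longrightarrow \prod_{i=1}^r\int_X f_i\,d\mu
$$
for all $f_1,\ldots,f_r\in L^\infty(X)$ whenever $\gamma_i\gamma_j^{-1}\to\infty$ for all $i\ne j$. The supremum of such $r$ is the \emph{order of mixing}. For $\Z^l$-actions by automorphisms of totally disconnected compact groups, the order can be $2$, as F.~Ledrappier \cite{Led} found, and indeed any integer $r\ge 2$ \cite{EW}. Commuting automorphisms of a torus behave differently: by a theorem of K.~Schmidt and T.~Ward \cite{SW}, a mixing action has infinite order of mixing. This was extended to nilmanifolds in \cite{GS}, and exponential rates for all orders were obtained in \cite{BV}.

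This paper concerns groups of toral automorphisms which are not virtually abelian. Here the known results on higher order mixing are negative. S.~Bhattacharya \cite{Bh}, and V.~Bergelson and A.~Gorodnik \cite{BG1}, showed that such a group of automorphisms of $\T^d$ is never $(d+1)$-mixing. In \cite{BG2}, Bergelson and Gorodnik constructed mixing examples for all $d\ge2$ other than $3,5,7$, and proved that they are not 3-mixing. This leaves the problem of deciding which orders of mixing occur. As far as we know, it has been open whether 3-mixing already forces a group of toral automorphisms to be virtually abelian, in which case the only possible orders for a mixing action would be $2$ and $\infty$.

We show that every order occurs, and we compute or estimate the order for generic subgroups of some arithmetic groups.

\subsection{Main results}

Our first result solves the above problem.

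\begin{theorem}\label{th:every}
Let $r\ge 2$, and let $d=r^2$ or $d\ge 400r^2$. Then $\SL_d(\Z)$ contains a free subgroup of rank two whose action on $\T^d$ is $r$-mixing but not $(r+1)$-mixing.
\end{theorem}

Thus for large $d$ the maximal finite order of mixing on $\T^d$ lies between $\lfloor\sqrt d/20\rfloor$ and $d$. We do not know whether the upper bound is attained. A free subgroup of $\SL_d(\Z)$ lifts to the automorphism group of any free nilpotent group on $d$ generators, so Proposition \ref{p:reduction} below shows that every order also occurs on nilmanifolds of any given step.

\medskip

The groups in Theorem \ref{th:every} are obtained at random. Let $\Gamma_0$ be a Zariski dense subgroup of $\SL_n(\R)$ with a fixed finite symmetric generating set, and fix $m\ge2$. Let $a_1,\ldots,a_m$ be the positions at time $L$ of $m$ independent simple random walks on $\Gamma_0$. We say that a \emph{generic subgroup} of $\Gamma_0$ has a given property if $\Gamma=\langle a_1,\ldots,a_m\rangle$ has it with probability tending to $1$ as $L\to\infty$. For instance, a generic subgroup is free on $a_1,\ldots,a_m$ (see \cite{Ao} or Section \ref{sec:random}). We write $|\gamma|$ for the word length in these generators.

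Let $D$ be a central division algebra over $\Q$ with $D\otimes\R=\Mat_r(\R)$, and let $\cO$ be an order in $D$. Such algebras exist for every $r\ge2$. The group $\cO^1=\cO\cap \SL_r(\R)$ is a cocompact lattice in $\SL_r(\R)$. It acts faithfully on the $r^2$-dimensional torus $\Mat_r(\R)/\cO$ by $\gamma\cdot x=x\gamma^{-1}$. We denote by $C^\theta(X)$ the space of $\theta$-H\"older functions on $X$, where $0<\theta\le1$.

\begin{theorem}\label{th:division}
Let $X=\Mat_r(\R)/\cO$, and let $\Gamma_0\subset\cO^1$ be finitely generated and Zariski dense in $\SL_r(\R)$. Then a generic subgroup $\Gamma$ of $\Gamma_0$ acts on $X$ with order of mixing exactly $r$. Moreover, there is $\eta=\eta(\Gamma,\theta)>0$ such that for all $f_1,\ldots,f_r\in C^\theta(X)$ and $\gamma_1,\ldots,\gamma_r\in\Gamma$,
$$
\int_X\prod_{i=1}^r f_i(\gamma_i\cdot x)\,d\mu(x)=\prod_{i=1}^r\int_Xf_i\,d\mu
+O\Big(e^{-\eta N}\prod_{i=1}^r\|f_i\|_{C^\theta}\Big),
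$$
where $N=\min_{i\ne j}|\gamma_i\gamma_j^{-1}|$.
\end{theorem}

The use of division algebras to produce mixing groups is due to Bergelson and Gorodnik \cite{BG2}, and the argument that rules out $(r+1)$-mixing is also theirs \cite{BG1,BG2}. The new assertion is $r$-mixing. For $r\ge3$ it is a feature of subgroups of infinite index: those of finite index in $\cO^1$ have order exactly $2$ (Remark \ref{r:lattice}).

\medskip

We also treat the standard action of $\SL_d(\Z)$.

\begin{theorem}\label{th:three}
Let $d\ge4$ be even, and let $\Gamma_0\subset\SL_d(\Z)$ be finitely generated and Zariski dense in $\SL_d(\R)$. Then a generic subgroup of $\Gamma_0$ is 3-mixing on $\T^d$.
\end{theorem}

By \cite{BG1}, this fails for $d=2$.

\begin{theorem}\label{th:higher}
Let $r\ge2$ and $d\ge r^{2r+8}$, and let $\Gamma_0\subset\SL_d(\Z)$ be finitely generated and Zariski dense in $\SL_d(\R)$. If $d$ is even, then a generic subgroup of $\Gamma_0$ is $r$-mixing on $\T^d$. If $d$ is odd, then a generic subgroup is either $r$-mixing or not mixing.
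\end{theorem}

We obtain no rate in the last two theorems, and we do not know whether generic subgroups are mixing when $d$ is odd.

\subsection{Unit equations}

As in \cite{SW}, everything reduces to an equation
\begin{equation}\label{eq:unit}
\gamma_1v_1+\cdots+\gamma_sv_s=0
\end{equation}
with given nonzero $v_i$ and unknown $\gamma_i$ in a matrix group. For commutative groups this is an $S$-unit equation, which is handled by the Subspace Theorem. That tool is not available for a free group. Instead we regard a solution as a flow on the Cayley tree, and attach to each edge an order of vanishing with respect to a flag. Summing local inequalities over the tree then bounds the number of terms from below.

Several ideas are borrowed. The count is modelled on the Wronskian method for vanishing sums in function fields \cite{BM} and on limit linear series \cite{EH}. The transversality that we use is a form of F.~Labourie's hyperconvexity \cite{Lab}, imposed on Schottky groups like those of Y.~Benoist \cite{Be}. The degrees of filtered spaces in Section \ref{sec:higher} are as in the work of G.~Faltings and G.~W\"ustholz \cite{FW}.

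\section{Exponential $r$-mixing}\label{sec:exp}

This section contains the proofs of Theorems \ref{th:every} and \ref{th:division}. Sections \ref{sec:notation}--\ref{sec:random} are preparatory and are used throughout the paper. The main estimate is in Section \ref{sec:dioph}, and the theorems are deduced in Section \ref{sec:exact}.

\subsection{Notation}\label{sec:notation}

A \emph{flag} $F$ in $\R^n$ is a chain $F^0\subset F^1\subset\cdots\subset F^n$ of subspaces with $\dim F^k=k$. For $v\ne0$ we put $\ord_Fv=\max\{k: v\in F^{n-k}\}$. On a subspace $W$ of dimension $j$, the function $\ord_F$ takes exactly $j$ values. Their sum is
$$
\deg_FW=\sum_{k=1}^{n-1}\dim(W\cap F^{n-k}),
$$
and we put
$$
\wt_FW=\deg_FW-\tfrac12 j(j-1)\ge0 .
$$
The weight $\wt_FW$ is the codimension of the Schubert cell containing $W$, and it is upper semicontinuous in the pair $(F,W)$. The degree increases with $W$, and it is at least the sum of the orders of the vectors in any basis of $W$.

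A finite family of flags $(F_a)_{a\in A}$ is \emph{in general position} if
\begin{equation}\label{eq:gp}
\sum_{a\in A}\wt_{F_a}W\le j(n-j)\quad\text{for all $j$ and all $W$ of dimension $j$.}
\end{equation}
This is an open condition, because Grassmannians are compact. It holds on a nonempty Zariski open set, by the usual dimension count (cf.\ \cite{Kl}). Indeed, over $\C$ the families violating \eqref{eq:gp} for a given $W$ have codimension greater than $j(n-j)$, which is the dimension of the Grassmannian.

\begin{lemma}\label{l:direct}
If $(F_a)$ is in general position and $\sum_ak_a\le n$, then the sum of the subspaces $F_a^{k_a}$ is direct. In particular, the flags are pairwise transverse.
\end{lemma}

\begin{proof}
Otherwise there is a minimal dependent family of nonzero vectors $v_a\in F_a^{k_a}$, indexed by some $j+1$ elements of $A$. Its span $W$ has dimension $j$, and $\wt_{F_a}W\ge n-k_a-(j-1)$ for these $a$. The total weight is then at least $(j+1)(n-j+1)-n=j(n-j)+1$.
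\end{proof}

Suppose that $g\in\SL_n(\R)$ has distinct singular values $\sigma_1(g)>\cdots>\sigma_n(g)$. There are orthonormal bases $(u_i)$ and $(u_i')$ with $gu_i'=\sigma_i(g)u_i$. We define the flag $F(g)$ by $F(g)^k=\langle u_1,\ldots,u_k\rangle$. Then $F(g^{-1})^k=\langle u'_{n-k+1},\ldots,u_n'\rangle$.

A sequence of tuples $(\gamma_1,\ldots,\gamma_s)$ in a group is called \emph{divergent} if $\gamma_i^{-1}\gamma_j\to\infty$ for all $i\neq j$. We suppress the index of such a sequence, and call an object \emph{fixed} if it does not depend on the index.

\subsection{Reduction to a unit equation}\label{sec:reduction}

Let $X=G/\Lambda$ be a compact nilmanifold with Haar probability measure $\mu$, and identify its torus factor $G/[G,G]\Lambda$ with $\T^d$. Let $\pi:\mathfrak g\to\R^d$ be the corresponding map of Lie algebras. For $\gamma\in\Aut(X)$, let $\gamma^*\in\GL_d(\Z)$ be the transpose of the induced automorphism of $\T^d$. We use the one-dimensional case of an equidistribution theorem of A.~Gorodnik and R.~Spatzier \cite[Th.~2.3]{GS}, which they derive from \cite{GT}.

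\begin{theorem}\label{th:equi}
There are $E,\delta_0>0$, depending on $X$ and $\theta$, such that for all $\delta\in(0,\delta_0)$, $w\in\mathfrak g$ and $T>0$, at least one of the following is true:
\begin{enumerate}
\item[(i)] $\big|\frac1T\int_0^Tf(\exp(tw)x)\,dt-\int_Xf\,d\mu\big|\le\delta\|f\|_{C^\theta}$ for all $f\in C^\theta(X)$ and $x\in X$;
\item[(ii)] some $z\in\Z^d\setminus\{0\}$ satisfies $\|z\|\le\delta^{-E}$ and $|\langle z,\pi(w)\rangle|\le\delta^{-E}/T$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{p:reduction}
\begin{enumerate}
\item[(i)] There is $\kappa=\kappa(X,r,\theta)>0$ with the following property. Let $\gamma_1,\ldots,\gamma_r\in\Aut(X)$ and $H\ge1$, and suppose that $\sum_i\gamma_i^*v_i\ne0$ for every nonzero $(v_1,\ldots,v_r)\in(\Z^d)^r$ of norm at most $H$. Then, uniformly in the $\gamma_i$,
$$
\int_X\prod_{i=1}^rf_i(\gamma_ix)\,d\mu(x)=\prod_{i=1}^r\int_Xf_i\,d\mu+O\Big(H^{-\kappa}\prod_{i=1}^r\|f_i\|_{C^\theta}\Big).
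$$
\item[(ii)] An infinite group $\Gamma\subset\Aut(X)$ fails to be $r$-mixing if and only if, for some $2\le s\le r$ and some $v_1,\ldots,v_s\in\Z^d\setminus\{0\}$, the equation $\sum_i\gamma_i^*v_i=0$ has a sequence of solutions in $\Gamma$ with $\gamma_i\gamma_j^{-1}\to\infty$ for all $i\ne j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $H$ is large. Choose $w\in\mathfrak g$ so that the coordinates of $\pi(w)$ are linearly independent over $\Q$. Apply Theorem \ref{th:equi} to $X^r$ and the vector $(D\gamma_1w,\ldots,D\gamma_rw)$, with $\delta=H^{-1/E}$. The finitely many pairings in its second alternative equal $\langle\sum_i\gamma_i^*v_i,\pi(w)\rangle\neq0$. So for large $T$ the first alternative holds. At the point $(\gamma_1x,\ldots,\gamma_rx)$ it gives
$$
\frac1T\int_0^T\prod_i f_i(\gamma_i(\exp(tw)x))\,dt=\prod_i\int_Xf_i\,d\mu+O\Big(\delta\prod_i\|f_i\|_{C^\theta}\Big).
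$$
Integration over $x$ proves (i).

If there is no sequence as in (ii), then (i) and the density of H\"older functions give $r$-mixing. If there is one, then along it the characters defined by the $v_i$ have correlation $1$, although they have mean zero. Thus $s$-mixing fails, and hence so does $r$-mixing.
\end{proof}

\subsection{Schottky groups}\label{sec:schottky}

Let $a_1,\ldots,a_m\in\SL_n(\R)$ with $m\ge2$, and let $A$ be the set of the $2m$ letters $a_i^{\pm1}$. Let $\cK$ be a compact set of families of flags in general position, indexed by $A$, and let $0<\tau<1$. We say that $\Gamma=\langle a_1,\ldots,a_m\rangle$ is \emph{$(\cK,\tau)$-Schottky} if
$$
\sigma_{i+1}(a)\le\tau\sigma_i(a)\quad(a\in A,\ 1\le i<n)\qquad\text{and}\qquad (F(a))_{a\in A}\in\cK .
$$
It is \emph{balanced} if moreover $n$ is even and $\sigma_{n/2}(a)\ge1/\tau$ for all $a\in A$. By a \emph{Schottky group} we mean a $(\cK,\tau)$-Schottky group with $\tau$ sufficiently small in terms of $\cK$. Constants implied in $O(\tau)$ and $O(\sqrt\tau)$ depend only on $\cK$.

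Give the flag variety an $\mathrm O(n)$-invariant Riemannian metric, and let $B_a$ be the closed $\varepsilon$-ball around $F(a)$. We choose $\varepsilon=\varepsilon(\cK)>0$ so that all families within $\varepsilon$ of $\cK$ are in general position. Then flags from different balls are uniformly transverse.

The flags transverse to $F(a^{-1})$ are parametrised by lower unitriangular matrices in the basis $(u_i')$ of $a$. If their images under $a$ are parametrised in the basis $(u_i)$, then $a$ multiplies the entry $(l,i)$, $l>i$, by $\sigma_l(a)/\sigma_i(a)\le\tau$. So for $b\neq a^{-1}$, the map $a$ sends $B_b$ into the $O(\tau)$-neighbourhood of $F(a)$ with Lipschitz constant $O(\tau)$. In particular,
\begin{equation}\label{eq:pingpong}
aB_b\subset B_a\qquad (b\ne a^{-1}),
\end{equation}
and $\Gamma$ is free on $a_1,\ldots,a_m$ by the ping-pong lemma. Its Cayley tree has oriented edges $e=(p,pa)$, where $p\in\Gamma$ and $a\in A$. We write $\bar e$ for the reversed edge.

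\subsection{Random subgroups}\label{sec:random}

\begin{lemma}\label{l:random}
Let $\Gamma_0\subset\SL_n(\R)$ be finitely generated and Zariski dense. Let $\Omega$ be a nonempty Zariski open set of families $(F_a)_{a\in A}$ in general position. For every $\beta>0$ there is a compact set $\cK\subset\Omega$ such that, for every $\tau$ and all large $L$, the following holds with probability at least $1-\beta$: the random subgroup $\Gamma$ is $(\cK,\tau)$-Schottky, and it is balanced if $n$ is even.
\end{lemma}

\begin{proof}
Let $h_L=g_1\cdots g_L$ be the random walk. By the theorems of Guivarc'h--Raugi and Goldsheid--Margulis \cite{GR,GM} (see also \cite{BQ}), almost surely $L^{-1}\log\sigma_i(h_L)\to\lambda_i$ with $\lambda_1>\cdots>\lambda_n$, and $F(h_L)$ converges. The law $\nu$ of the limit is stationary. It gives zero mass to every proper subvariety. Indeed, such a subvariety lies in a hyperplane section for an equivariant embedding in the projective space of an irreducible representation, and hyperplanes are null by Furstenberg's lemma \cite[Ch.~4]{BQ}.

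The walk is symmetric, so $\lambda_i=-\lambda_{n+1-i}$, and $\lambda_{n/2}>0$ for even $n$. Hence the conditions on singular values hold with probability tending to $1$.

Put $l=\lfloor L/2\rfloor$. The distances from $F(h_L)$ to $F(g_1\cdots g_l)$, and from $F(h_L^{-1})$ to $F(g_L^{-1}\cdots g_{l+1}^{-1})$, tend to zero in probability. The two approximating flags are independent. Therefore $(F(a))_{a\in A}$ converges in law to $\nu^{\otimes 2m}$. By Fubini's theorem this measure gives full mass to $\Omega$. It remains to choose $\cK\subset\Omega$ whose interior has mass greater than $1-\beta$.
\end{proof}

\subsection{Diophantine estimates}\label{sec:dioph}

In this subsection $n=r$ and $\Gamma\subset\cO^1$ is a Schottky group. We use the Hilbert--Schmidt norm on $\Mat_n(\R)$.

\begin{proposition}\label{p:dioph}
For $2\le s\le n$ there is $C_s=C_s(\Gamma)$ with the following property. If $H\ge2$, the elements $v_1,\ldots,v_s\in\cO\setminus\{0\}$ have norm at most $H$, and $\gamma_1,\ldots,\gamma_s\in\Gamma$ satisfy \eqref{eq:unit}, then
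$$
\min_{i\ne j}|\gamma_i^{-1}\gamma_j|\le C_s\log H .
$$
\end{proposition}

We first record three facts. Put $\zeta=\sqrt{n\tau}$. A matrix $w$ is called \emph{near} a subspace $U$ if it is within $\zeta\|w\|$ of a matrix whose columns lie in $U$. By Lemma \ref{l:direct}, applied to each column, and compactness, there is $c=c(\cK)>0$ such that for small $\tau$,
\begin{equation}\label{eq:vertex}
\Big\|\sum_aw_a\Big\|\ge c\max_a\|w_a\|\quad\text{if each $w_a$ is near $F(a)^{k_a}$ and }\sum_ak_a\le n.
\end{equation}

Next, if $F\in B_b$ and $b\ne a^{-1}$, then the line $F^1$ is uniformly transverse to $F(a^{-1})^{n-1}$. After decreasing $c$, we get that $a$ expands this line by at least $c\,\sigma_1(a)$. By \eqref{eq:pingpong}, every reduced word satisfies
\begin{equation}\label{eq:norm}
\|b_1\cdots b_t\|\ge c^t\sigma_1(b_1)\cdots\sigma_1(b_t).
\end{equation}
We assume that $4\zeta\le c$.

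Finally, for every $w\ne0$ and $a\in A$ there is $k\in\{1,\ldots,n\}$ such that
\begin{equation}\label{eq:edge}
\text{$w$ is near $F(a)^k$\quad and\quad $a^{-1}w$ is near $F(a^{-1})^{n+1-k}$.}
\end{equation}
To see this, let $\alpha_i$ be the norm of the $i$-th row of $w$ in the basis $(u_i)$ of $a$. The rows of $a^{-1}w$ in the basis $(u_i')$ have norms $\alpha_i/\sigma_i$. Choose $k$ which maximises $\alpha_k/\sqrt{\sigma_k}$. Then $\alpha_i\le\sqrt\tau\,\alpha_k$ for $i>k$, and $\alpha_i/\sigma_i\le\sqrt\tau\,\alpha_k/\sigma_k$ for $i<k$. This is \eqref{eq:edge}.

\begin{proof}[Proof of Proposition \ref{p:dioph}]
We use induction on $s$. Suppose that
$$
N:=\min_{i\ne j}|\gamma_i^{-1}\gamma_j|>C\log H,
$$
where $C$ is large in terms of $\Gamma$ and the constants for fewer terms. By induction, no proper subsum of \eqref{eq:unit} vanishes. Let $t$ be the least integer with $2^t>nH^n$. Then $t\ll\log H$, and we may assume that $N>4t$.

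\smallskip
{\it Step 1: removing short legs.} Let $S$ be the finite subtree spanned by the $\gamma_i$, which we call the marked vertices. Every terminal vertex of $S$ is marked. Its \emph{leg} is the segment joining it to the nearest other vertex that is marked or has degree at least three in $S$.

A leg of length less than $t$ must end at an unmarked vertex $p$ of degree at least three, and two such legs have different ends. For each such leg $[\gamma_i,p]$, replace $(\gamma_i,v_i)$ by $(p,p^{-1}\gamma_iv_i)$ and delete the leg. This creates no new terminal vertex and does not change the other legs. Now every leg has length at least $t$, the coefficients at terminal vertices still have norm at most $H$, and the marked vertices are at least $N/2$ apart. All coefficients have norm at most $H'=H^{C'}$, for some $C'=C'(\Gamma)\ge1$.

\smallskip
{\it Step 2: the flow.} For an oriented edge $e=(p,pa)$ of $S$, put
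$$
w(e)=p^{-1}\sum_{\gamma_i\text{ beyond }e}\gamma_iv_i\in\cO\setminus\{0\}.
$$
Then $w(\bar e)=-a^{-1}w(e)$. By \eqref{eq:edge} we can choose integers $1\le k(e)\le n$ so that $w(e)$ is near $F(a)^{k(e)}$ and
\begin{equation}\label{eq:k1}
k(e)+k(\bar e)=n+1 .
\end{equation}
We claim that at every nonterminal vertex $p$,
\begin{equation}\label{eq:k2}
\sum_{e\text{ leaving }p}k(e)\ge n+1 .
\end{equation}
If $p$ is unmarked, then $\sum_e w(e)=0$, and the claim follows from \eqref{eq:vertex}. If $p=\gamma_l$, then $\|\sum_ew(e)\|=\|v_l\|\le H'$. For each $e$ leaving $p$, the relation
$$
\sum_{\gamma_i\text{ beyond }e}\gamma_iv_i-p\,w(e)=0
$$
has between $2$ and $s-1$ terms, situated at distinct marked vertices. By induction $N\ll\log\max(H',\|w(e)\|)$. As $C$ is large, this gives $\|w(e)\|>H'/c$, and \eqref{eq:vertex} applies again.

\smallskip
{\it Step 3: the legs.} Let $\gamma_i$ be terminal. Let $e_1,\ldots,e_t$ be the last $t$ edges of its leg, oriented towards $\gamma_i$, and let $b_1,\ldots,b_t$ be their labels. Thus $w(e_l)=b_l\cdots b_tv_i$. We claim that $k(e_1)=1$.

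By \eqref{eq:k1} and \eqref{eq:k2}, we have $k(e_{l+1})\ge k(e_l)$. So if $k(e_1)\ge2$, then $k(\bar e_l)\le n-1$ for all $l$, and $b_{l+1}\cdots b_tv_i$ is near $F(b_l^{-1})^{n-1}$. Hence $b_l$ multiplies its norm by at most $(\zeta+\tau)\sigma_1(b_l)\le2\zeta\sigma_1(b_l)$. Together with \eqref{eq:norm}, this gives
$$
c^t\prod_l\sigma_1(b_l)\le\|b_1\cdots b_tv_i\|\,\|v_i^{-1}\|\le(2\zeta)^t\,\|v_i\|\,\|v_i^{-1}\|\prod_l\sigma_1(b_l).
$$
Since $D$ is a division algebra, $\det v_i$ is a nonzero integer, and so $\|v_i^{-1}\|\le nH^{n-1}$. We obtain $2^t\le nH^n$, contrary to the choice of $t$.

\smallskip
{\it Step 4: the count.} Remove the last $t$ edges of every leg. What remains is a tree with $M\ge1$ vertices, none of them terminal in $S$, and $M-1$ edges. At most $s$ edges of $S$ leave it, and they have $k(e)=1$ by Step 3. Summing \eqref{eq:k2} over its vertices and using \eqref{eq:k1}, we find
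$$
(n+1)M\le(n+1)(M-1)+s .
$$
This contradicts $s\le n$.
\end{proof}

\subsection{The exact order of mixing}\label{sec:exact}

\begin{proof}[Proof of Theorem \ref{th:division}]
By Lemma \ref{l:random}, we may assume that $\Gamma$ is a Schottky group. The characters of $X$ are $x\mapsto\exp(2\pi i\tr(xv))$, where $v$ runs over a lattice containing $\cO$ with finite index. In these terms $\gamma^*v=\gamma^{-1}v$. Clearing denominators and applying Proposition \ref{p:dioph} to the elements $\gamma_i^{-1}$, we see that for large $N$ the hypothesis of Proposition \ref{p:reduction}(i) holds with $\log H\gg N$. This proves the estimate, and hence $r$-mixing.

Let $\sum_{k=0}^rc_kz^k\in\Z[z]$ be the characteristic polynomial of $a_1$. By the Cayley--Hamilton theorem, $\sum_{k=0}^r(a_2^{-t}a_1^ka_2^t)\,c_k=0$ for all $t$. The tuples $(a_2^{-t}a_1^ka_2^t)_{0\le k\le r}$ form a divergent sequence as $t\to\infty$. By Proposition \ref{p:reduction}(ii), $\Gamma$ is not $(r+1)$-mixing.
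\end{proof}

\begin{proof}[Proof of Theorem \ref{th:every}]
Theorem \ref{th:division}, with $\Gamma_0=\cO^1$ and $m=2$, gives for each $q\ge2$ a faithful action of the free group of rank two on $\T^{q^2}$, by matrices of determinant one, with order of mixing $q$. The order of mixing of a product of actions is the least of the orders of the factors. So it suffices to write $d\ge 400r^2$ as $r^2$ plus a sum of squares of integers $q\ge r$.

Let $l\ge7r$. Then $(l-r)^2\ge8l+4$. By the four-square theorem, the numbers
$$
\sum_{i=1}^4\big((l+b_i)^2+(l-b_i)^2\big)=8l^2+2\sum_{i=1}^4b_i^2,\qquad 0\le b_i\le l-r,
$$
include all even integers in $[8l^2,8(l+1)^2]$. So every even integer from $392r^2$ on is a sum of squares of integers $q\ge r$. If $q_0\in\{r,r+1\}$ is odd, then one of $d-r^2$ and $d-r^2-q_0^2$ is such an integer.
\end{proof}

\begin{remark}\label{r:lattice}
Every infinite subgroup $\Gamma$ of $\cO^1$ is mixing, because it acts freely on $D\setminus\{0\}$. Suppose that it has finite index, and let $g_t$ be distinct conjugates of a noncentral element. The elements $g_t-1$ have the same nonzero determinant, so they generate only finitely many left ideals of $\cO$. Along a subsequence, therefore, $g_t-1=h_tu$ with $h_t\in\Gamma$ and fixed $u\in\cO$. The $h_t$ are distinct, and so are the elements $g_t^{-1}h_t=(1-g_t^{-1})u^{-1}$. Thus $(g_t,1,h_t)$ is a divergent sequence of solutions of \eqref{eq:unit}, and $\Gamma$ is not 3-mixing.
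\end{remark}

\section{3-mixing in even dimension}\label{sec:three}

We turn to Theorem \ref{th:three}. The coefficients in \eqref{eq:unit} are now vectors, and Step 3 above breaks down, since a vector need not grow at the top rate along a leg. In Section \ref{sec:weights} we introduce weights that keep track of this, and in Section \ref{sec:tripod} we apply them to equations with three terms. Throughout, $\Gamma\subset\SL_n(\R)$ is a Schottky group.

\subsection{Limit flags and weights}\label{sec:weights}

For an edge $e=(p,pa)$ put $B(e)=pB_a$. Let $\partial\Gamma$ be the space of infinite reduced words. For $x=x_1x_2\cdots\in\partial\Gamma$, let $e_t(x)=(x_1\cdots x_t,x_1\cdots x_{t+1})$. By Section \ref{sec:schottky}, the compact sets $B(e_t(x))$ decrease to a single flag $\xi(x)$. We have $\xi(\gamma x)=\gamma\xi(x)$, and $\xi(x)\in B(e)$ whenever $e$ points towards $x$. Distinct boundary points have transverse flags, since after a translation their first letters differ. We write $\ord_x$, $\deg_x$, $\wt_x$ for the quantities attached to $\xi(x)$.

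For a subspace $W$, the \emph{weight} of an edge $e$ is
$$
\omega_W(e)=\max\{\wt_FW: F\in B(e)\}.
$$

\begin{lemma}\label{l:weights}
Let $\dim W=j$.
\begin{enumerate}
\item[(i)] The weights of the edges leaving a vertex have sum at most $j(n-j)$.
\item[(ii)] For every edge, $\omega_W(e)+\omega_W(\bar e)\ge j(n-j)$.
\item[(iii)] If $e$ points towards $x$, then $\omega_W(e)\ge\wt_xW$. On the other hand, $\omega_{W'}(e_t(x))\le\wt_xW$ for all large $t$ and all $W'$ in a neighbourhood of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \eqref{eq:gp}. Part (iii) follows from the definition of $\xi$ and upper semicontinuity.

For (ii), we may assume that $e=(1,a)$. Let $u_i,u_i',\sigma_i$ refer to $a$, and define $h$ by $hu_i=\sqrt{\sigma_i}\,u_i$. Choose a set $I$ of $j$ indices for which the Pl\"ucker coordinate of $h^{-1}W$ in the basis $(u_i)$ is largest in absolute value. By Cramer's rule, $h^{-1}W$ has a basis $u_i+\sum_{l\notin I}c_{il}u_l$, $i\in I$, with $|c_{il}|\le1$. Hence $W$ and $a^{-1}W$ have the respective bases
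$$
u_i+\sum_{l\notin I}c_{il}\sqrt{\sigma_l/\sigma_i}\,u_l
\qquad\text{and}\qquad
u_i'+\sum_{l\notin I}c_{il}\sqrt{\sigma_i/\sigma_l}\,u_l'\qquad(i\in I).
$$
Delete the terms with $l>i$ in the first basis and those with $l<i$ in the second. Each basis contains an identity minor, so each subspace moves by $O(\sqrt\tau)$. The new basis vectors have orders $n-i$ for $F(a)$ and $i-1$ for $F(a^{-1})$, respectively. So the weights of the two new subspaces add up to $j(n-1)-j(j-1)=j(n-j)$. Rotating the flags by $O(\sqrt\tau)$ instead of moving the subspaces, we get $F\in B_a$ and $F'\in B_{a^{-1}}$ with $\wt_FW+\wt_{aF'}W=j(n-j)$.
\end{proof}

\begin{lemma}\label{l:balanced}
Let $\Gamma$ be balanced. Then $\|(x_1\cdots x_t)^{-1}v\|\le2^{-t}\|v\|$ for all $x\in\partial\Gamma$ and $v\in\xi(x)^{n/2}$. No nontrivial element of $\Gamma$ has an eigenvalue of modulus one.
\end{lemma}

\begin{proof}
The vector $x_1^{-1}v$ lies in $\xi(x_2x_3\cdots)^{n/2}$, which is uniformly transverse to $F(x_1^{-1})^{n/2}$. Hence $\|v\|\gg_{\cK}\sigma_{n/2}(x_1)\|x_1^{-1}v\|$. This gives the first assertion. If $g\ne1$ is cyclically reduced, it follows that $g^{-1}$ contracts the invariant subspace $\xi(gg\cdots)^{n/2}$, and that $g$ contracts the complementary invariant subspace $\xi(g^{-1}g^{-1}\cdots)^{n/2}$.
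\end{proof}

\subsection{Equations with three terms}\label{sec:tripod}

\begin{lemma}\label{l:line}
Let $\Gamma\subset\SL_n(\Z)$ be balanced, let $v\in\Z^n\setminus\{0\}$, and let $\gamma$ run through a sequence with $\gamma^{-1}\to x\in\partial\Gamma$. Denote by $a$ the first letter of $\gamma$. Then eventually
$$
\gamma v\in F^k\cap (F')^{n-k+1}
$$
for some $1\le k\le n/2$, $b\in A\setminus\{a\}$, $F\in B_a$ and $F'\in B_b$.
\end{lemma}

\begin{proof}
Put $k=\ord_xv+1$. A nonzero integer vector cannot be contracted to zero, so $k\le n/2$ by Lemma \ref{l:balanced}. Apply Lemma \ref{l:weights} to $W=\R v$. For large $t$, the edge $e_t(x)$ has weight $k-1$, so its reverse has weight at least $n-k$. Thus at every sufficiently distant vertex of the ray $[1,x)$, the two edges along the ray already carry total weight $n-1$.

Let $p=\gamma^{-1}$. Then $(p,pa)$ is the edge from $p$ towards $1$. Eventually the last vertex $q$ of $[1,p]$ on the ray is sufficiently distant. If $p=q$, the two edges along the ray give the assertion. If $p\ne q$, then parts (i) and (ii) of Lemma \ref{l:weights}, used alternately, show that every edge from $q$ towards $p$ has weight $0$ and its reverse has weight $n-1$. In particular $(p,pa)$ has weight $n-1$, and the assertion holds with $1$ in place of $k$.
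\end{proof}

\begin{lemma}\label{l:lines}
Let $n\ge4$ be even. There is a nonempty Zariski open set $\Omega$ of families $(F_a)_{a\in A}$ in general position with the following property. Whenever $c_1,c_2,c_3\in A$ are distinct, $b_i\in A\setminus\{c_i\}$ and $1\le k_i\le n/2$, the three lines $F_{c_i}^{k_i}\cap F_{b_i}^{n-k_i+1}$ are linearly independent.
\end{lemma}

\begin{proof}
It suffices to exhibit, for each choice of the $c_i,b_i,k_i$, one family in which the intersections are independent lines. Identify $\R^n$ with the binary forms of degree $n-1$. Each point of the projective line defines a flag, by order of vanishing. Assign distinct points $z_1,z_2,z_3$ to $c_1,c_2,c_3$, and a point $z_4$ to all other letters. The $i$-th line is spanned by a form $P_i$ with a zero of order $n-k_i$ at $z_i$ and a zero of order $k_i-1$ at the point assigned to $b_i$.

Independence of these forms is an open condition on $z_4$, so it is enough to check it when $z_4=z_1$. At $z_i$, the form $P_i$ vanishes to order at least $n/2$, and the other two to order less than $n/2$. So no two are proportional. Suppose that the three are dependent, and let $Q$ be their greatest common divisor. The forms $P_i/Q$ have at most three zeros altogether, so they are linear by the Mason--Stothers theorem. Since $n/2\ge2$, the form $Q$ then vanishes at $z_1$, $z_2$ and $z_3$. But $P_1$ has at most two distinct zeros.
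\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
Let $n=d$, and let $\Gamma$ be the transpose of the random subgroup, which is a random subgroup of the transpose of $\Gamma_0$. By Lemma \ref{l:random}, we may assume that $\Gamma$ is a balanced Schottky group with $\cK$ contained in the set $\Omega$ of Lemma \ref{l:lines}. We take $\varepsilon$ so small that the three lines in that lemma stay independent when the six flags defining them move separately in their balls.

By Proposition \ref{p:reduction}(ii), we must show that \eqref{eq:unit} has no divergent sequence of solutions in $\Gamma$ when $s\le3$ and $v_i\in\Z^n\setminus\{0\}$. For $s=2$, such a sequence would give a nontrivial element fixing $v_1$, contrary to Lemma \ref{l:balanced}.

Let $s=3$. Translate so that the centre of the tripod spanned by $\gamma_1,\gamma_2,\gamma_3$ is $1$. Pass to a subsequence in which each $\gamma_i^{-1}$ is fixed or converges to a boundary point. At most one $\gamma_i$ is fixed, and the others begin with distinct letters. If none is fixed, then the $\gamma_iv_i$ are eventually independent by Lemmas \ref{l:line} and \ref{l:lines}, a contradiction. If $\gamma_3$ is fixed, then $\gamma_1v_1$ and $\gamma_2v_2$ have a fixed sum, and by Lemma \ref{l:line} they lie in uniformly transverse subspaces of dimension $n/2$. So the integer vectors $\gamma_1v_1$ are bounded. Again a nontrivial element fixes $v_1$, which is impossible.
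\end{proof}

\section{Higher order mixing in large dimension}\label{sec:higher}

Theorem \ref{th:higher} follows from the next result, in which no integrality is assumed.

\begin{theorem}\label{th:unit}
Let $s\ge2$ and $n\ge s^{2s+8}$. Let $\Gamma\subset\SL_n(\R)$ be a Schottky group in which no nontrivial element has eigenvalue $\pm1$. Then for any $v_1,\ldots,v_s\in\R^n\setminus\{0\}$, equation \eqref{eq:unit} has no divergent sequence of solutions in $\Gamma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:higher}]
By Lemma \ref{l:random}, we may assume that the transposed group is Schottky, and balanced if $d$ is even. The condition on eigenvalues holds for even $d$ by Lemma \ref{l:balanced}. It also holds whenever the action is mixing, since then all elements of infinite order are ergodic. Now apply Theorem \ref{th:unit} for all $s\le r$, and Proposition \ref{p:reduction}(ii).
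\end{proof}

In the rest of the section we assume that a divergent sequence of solutions exists, and we pass to subsequences freely. In Section \ref{sec:defect} we define the defect of a subspace and show that it cannot be very negative. In Section \ref{sec:axes} we show that the relation \eqref{eq:unit} lowers the defect by almost $n$. Iterating this in Section \ref{sec:descent} gives a contradiction.

\subsection{Estimates on defects}\label{sec:defect}

We may assume that for all $i\ne l$ the limits
$$
x_{il}=\lim\gamma_i^{-1}\gamma_l\qquad\text{and}\qquad x_{il}'=\lim\gamma_i^{-1}\gamma_lx_{li}
$$
exist in $\partial\Gamma$. Put
$$
Y_i=\{x_{il},x'_{il}:l\ne i\}\qquad\text{and}\qquad Y=\bigcup_i\gamma_iY_i .
$$
The sets $Y_i$ are fixed, and $\sum_i|Y_i|\le2s^2$. If $l\ne i$ and $x\ne x_{li}$, then $\gamma_i^{-1}\gamma_lx\to x_{il}$. Hence
\begin{equation}\label{eq:closed}
\text{all limit points of the sets $\gamma_i^{-1}Y$ lie in $Y_i$.}
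\end{equation}

For a subspace $W$ of dimension $j$ and a finite set $Z\subset\partial\Gamma$, we define two versions of the \emph{defect}:
$$
\Delta(W,Z)=j(n-j)-\sum_{z\in Z}\wt_zW,\qquad
\delta(W,Z)=nj-\sum_{z\in Z}\deg_zW .
$$
Their difference is $\frac12|Z|j(j-1)-j^2$, so
\begin{equation}\label{eq:compare}
|\Delta(W,Z)-\delta(W,Z)|\le s^2j^2\qquad\text{if }|Z|\le2s^2 .
\end{equation}

\begin{lemma}\label{l:plucker}
\begin{enumerate}
\item[(i)] We have $\Delta(W,Z)\ge0$ for all $W$ and $Z$.
\item[(ii)] Let $W$ be a subspace of dimension $j$ which varies along the sequence, and suppose that $\gamma_i^{-1}W\to U_i$ for each $i$. Then eventually
$$
\sum_i\Delta(U_i,Y_i)\le\Delta(W,Y).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the subtree spanned by $Z$ and a nonempty finite set of vertices. For a finite subtree $P\subset S$, put
$$
\Delta(P)=j(n-j)-\sum_e\omega_W(e),
$$
where $e$ runs over the edges of $S$ leaving $P$. By Lemma \ref{l:weights}(i), $\Delta(P)\ge0$ if $P$ is a single vertex. If the vertices of $P$ are partitioned into subtrees $P_1,\ldots,P_M$, then these are joined by $M-1$ edges, and Lemma \ref{l:weights}(ii) gives
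\begin{equation}\label{eq:super}
\Delta(P)\ge\Delta(P_1)+\cdots+\Delta(P_M).
\end{equation}
If $P$ is large, exactly one edge leaves it for each point of $Z$, and no others. Then $\Delta(P)\le\Delta(W,Z)$ by Lemma \ref{l:weights}(iii). This proves (i).

For (ii), let $S$ be spanned by $Y$ and the $\gamma_i$. Fix a large $t$, and let $P_i$ be the ball of radius $t$ around $\gamma_i$ in $S$. Eventually these balls are disjoint, and by \eqref{eq:closed} and the choice of $x_{il}$, the edges of $S$ leaving $P_i$ are among the $\gamma_ie_t(x)$, $x\in Y_i$. By Lemma \ref{l:weights}(iii), eventually $\Delta(P_i)\ge\Delta(U_i,Y_i)$. It remains to apply \eqref{eq:super} to the partition of a large $P$ into the $P_i$ and single vertices.
\end{proof}

\subsection{Relations along axes}\label{sec:axes}

\begin{proposition}\label{p:drop}
Let $U_1,\ldots,U_s$ be fixed subspaces with $v_i\in U_i$ and $\sum_i\dim U_i\le J$, and let $W=\sum_i\gamma_iU_i$. Then along a subsequence
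$$
\delta(W,Y)\le\sum_i\delta(U_i,Y_i)-n+s^2J^2 .
$$
\end{proposition}

\begin{proof}
Consider the space of relations
$$
R=\Big\{(w_1,\ldots,w_s): w_i\in\gamma_iU_i,\ \sum_iw_i=0\Big\}.
$$
It contains $(\gamma_iv_i)_i\neq 0$, and $\dim W=\sum_i\dim U_i-\dim R$. For $y\in\partial\Gamma$ let $I_y=\{i:y\in\gamma_iY_i\}$. Let $R_y^k$ consist of the relations supported on $I_y$ whose components all lie in $\xi(y)^{n-k}$. Then
$$
\dim\big(W\cap\xi(y)^{n-k}\big)\ge\sum_{i\in I_y}\dim\big(\gamma_iU_i\cap\xi(y)^{n-k}\big)-\dim R_y^k .
$$
Summing over $y\in Y$ and $1\le k<n$, we get $\delta(W,Y)\le\sum_i\delta(U_i,Y_i)-\rho$, where
$$
\rho=n\dim R-\sum_{y\in Y}\sum_{k=1}^{n-1}\dim R_y^k .
$$
We have to prove that $\rho\ge n-s^2J^2$. Note that $R_y^k=0$ unless $|I_y|\ge2$.

\smallskip
{\it Step 1: shared points are ends of axes.} An \emph{axis} is a line in the Cayley tree preserved by a nontrivial element of $\Gamma$. We recall that the stabiliser of an axis is infinite cyclic and acts on it by translations, and that distinct axes have no common end. Also, the axes of two elements coincide if they overlap in a segment longer than the sum of the translation lengths.

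We may assume that each equality $\gamma_ix=\gamma_lx'$, with $x\in Y_i$ and $x'\in Y_l$, holds either always or never. If it holds with $i\ne l$, then infinitely many elements $\gamma_i^{-1}\gamma_l$ take $x'$ to $x$, so $x$ has a nontrivial stabiliser. Thus every $y$ with $|I_y|\ge2$ is an end of an axis. Let $\cL$ be the set of these axes; then $|\cL|\le s^2$. For $\ell\in\cL$ with ends $\ell^\pm$, put $I_\ell=I_{\ell^+}\cup I_{\ell^-}$.

If $i\in I_\ell$, then $\gamma_i^{-1}\ell$ has an end in $Y_i$, which leaves finitely many possibilities. After passing to a subsequence, we can therefore label the axes and their ends so that the sets $I_\ell$ and the oriented axes $\gamma_i^{-1}\ell$, $i\in I_\ell$, are fixed.

\smallskip
{\it Step 2: the axes form a forest.} Join $i$ to $\ell$ when $i\in I_\ell$. We claim that this bipartite graph has no cycle. A cycle $i_1,\ell_1,\ldots,i_q,\ell_q$ would give a closed polygon with vertices $\gamma_{i_1},\ldots,\gamma_{i_q}$, whose $h$-th side lies on $\ell_h$ except for pieces of bounded length. In a tree, the first side is covered by the other sides. Its length tends to infinity, so $\ell_1$ has an unbounded overlap with some other $\ell_h$. This is impossible, since the translation lengths are fixed.

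Let $R_\ell$ be the space of relations in $R$ supported on $I_\ell$. The sum of the $R_\ell$ is direct. Indeed, suppose that elements of the $R_\ell$, not all zero, have sum zero. Keep the edge $(i,\ell)$ when the $i$-th component of the $\ell$-th element is nonzero. The resulting subgraph has an edge but no vertex of degree one, so it contains a cycle.

\smallskip
{\it Step 3: blocks.} Fix $\ell\in\cL$. The flags $\xi(\ell^\pm)$ are transverse, so there is a basis $f_1,\ldots,f_n$ of $\R^n$ with $f_k\in\xi(\ell^+)^k\cap\xi(\ell^-)^{n-k+1}$. The space $R_\ell$ has two decreasing filtrations, whose $k$-th terms consist of the relations with all components in $\xi(\ell^+)^{n-k}$ and in $\xi(\ell^-)^{n-k}$, respectively. These terms contain $R_{\ell^+}^k$ and $R_{\ell^-}^k$.

Choose a basis of $R_\ell$ adapted to both filtrations. If a basis element has levels $\alpha$ and $\beta$, then its components lie in the block $\langle f_{\beta+1},\ldots,f_{n-\alpha}\rangle$, of dimension $n-\alpha-\beta\ge1$. Let $V_\ell\subset\R^n$ be the sum of these blocks, and let $b_\ell$ be the sum of their dimensions. Then
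$$
\sum_{k=1}^{n-1}\big(\dim R^k_{\ell^+}+\dim R^k_{\ell^-}\big)\le\sum(\alpha+\beta)=n\dim R_\ell-b_\ell ,
$$
and therefore
\begin{equation}\label{eq:rho}
\rho\ge n\Big(\dim R-\sum_\ell\dim R_\ell\Big)+\sum_\ell b_\ell .
\end{equation}
We may assume that all dimensions and levels are fixed. Then so are the subspaces $\gamma_i^{-1}V_\ell$ for $i\in I_\ell$. If $R\ne\bigoplus_\ell R_\ell$, then $\rho\ge n$ and we are done. From now on we assume that $R=\bigoplus_\ell R_\ell$.

\smallskip
{\it Step 4: the spaces $V_\ell$ are dependent.} Suppose that they are independent for some term of the sequence. Then for each $i$, the fixed spaces $\gamma_i^{-1}V_\ell$ with $i\in I_\ell$ are independent. For every term, decompose the relation $(\gamma_iv_i)_i$ as a sum of elements $(\gamma_iv_{i,\ell})_i\in R_\ell$. We have $v_i=\sum_\ell v_{i,\ell}$ with $v_{i,\ell}\in\gamma_i^{-1}V_\ell$, and $v_{i,\ell}=0$ for $i\notin I_\ell$. So the vectors $v_{i,\ell}$ are fixed.

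Choose $\ell$ for which they are not all zero. Take $i_0\in I_\ell$, and let $g$ generate the stabiliser of $\gamma_{i_0}^{-1}\ell$. For $i\in I_\ell$, the element $\gamma_{i_0}^{-1}\gamma_i$ maps the fixed axis $\gamma_i^{-1}\ell$ to the fixed axis $\gamma_{i_0}^{-1}\ell$. Hence it equals $g^{t_i}h_i$ with fixed $h_i$, and $|t_i-t_l|\to\infty$ for $i\ne l$ by divergence. We obtain
$$
\sum_{i\in I_\ell}g^{t_i}h_iv_{i,\ell}=0 .
$$
Since $g$ preserves two transverse flags, it is diagonalisable over $\R$. In an eigenbasis, each coordinate of this equation reads $\sum_ic_i\lambda^{t_i}=0$, with fixed $c_i$ and $|\lambda|\ne1$. If some $c_i$ were nonzero, one term would eventually dominate the rest. So all $v_{i,\ell}$ vanish, a contradiction.

\smallskip
{\it Step 5: dependent blocks are long.} By Step 4 there are $z_\ell\in V_\ell$, not all zero, with $\sum_\ell z_\ell=0$. The space $V_\ell$ is spanned by the $f_k$ with $k$ in a union of at most $\dim R_\ell$ disjoint intervals, of total cardinality at most $b_\ell$. Split $z_\ell$ according to these intervals, and let $W_\ell$ be the span of the nonzero pieces. A piece $z$ belonging to an interval of cardinality $b$ satisfies $\ord_{\ell^+}z+\ord_{\ell^-}z\ge n-b$. The pieces form a basis of $W_\ell$, so
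$$
\delta(W_\ell,\{\ell^+,\ell^-\})\le b_\ell .
$$
Let $W'=\sum_\ell W_\ell$, and let $Z$ be the set of the $2|\cL|$ distinct points $\ell^\pm$. Since $\sum_\ell z_\ell=0$, we have $\dim W'<\sum_\ell\dim W_\ell\le J$. Also $\deg_{\ell^\pm}W'\ge\deg_{\ell^\pm}W_\ell$. By Lemma \ref{l:plucker}(i) and \eqref{eq:compare},
$$
-s^2J^2\le\delta(W',Z)\le\sum_\ell b_\ell-n .
$$
In view of \eqref{eq:rho}, this gives $\rho\ge n-s^2J^2$.
\end{proof}

\subsection{The descent}\label{sec:descent}

\begin{proof}[Proof of Theorem \ref{th:unit}]
Put $U_i^{(0)}=\R v_i$. For $h=0,\ldots,s$, passing to a subsequence each time, define
$$
W^{(h)}=\sum_i\gamma_iU_i^{(h)}\qquad\text{and}\qquad U_i^{(h+1)}=\lim\gamma_i^{-1}W^{(h)} .
$$
The spaces $U_i^{(h)}$ are fixed, contain $v_i$, and have dimension at most $s^h$. Let $J=s^{s+1}$ and $E_h=\sum_i\delta(U_i^{(h)},Y_i)$. Lemma \ref{l:plucker}(ii) and \eqref{eq:compare}, followed by Proposition \ref{p:drop}, give
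$$
E_{h+1}\le\delta(W^{(h)},Y)+(s+1)s^2J^2\le E_h-n+2s^3J^2\qquad(0\le h\le s).
$$
Clearly $E_0\le sn$, while $E_{s+1}\ge-s^3J^2$ by Lemma \ref{l:plucker}(i) and \eqref{eq:compare}. Adding the $s+1$ inequalities, we conclude that
$$
n\le(2s+3)s^3J^2=(2s+3)s^{2s+5}<s^{2s+8}.
$$
This contradicts the hypothesis on $n$.
\end{proof}

\end{document}
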